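# Maximal averages along vector fields measurable in one variable: subpolynomial $L^2$ bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximal averages over $N$ scales along two classes of rough vector fields in $\mathbb R^n$, for every $n$. For fields that are real analytic apart from an arbitrary measurable dependence on one variable, we improve the trivial $L^2$ bound $N^{1/2}$ to $N^\varepsilon$. For measurable fields constant on transversal Lipschitz hypersurfaces, we prove a weak type $(2,2)$ bound of order $(\log N)^{1/2}$. We do not obtain bounds independent of $N$.

## 1. Introduction and statement of the main result

For a vector field $v=(1,u)$ on $\mathbb R\times\mathbb R^d$, consider the averages
$$A_rf(x,y)=\frac1{2r}\int_{-r}^r f\big(x+t,\;y+t\,u(x,y)\big)\,dt. \tag{1.1}$$
In its quantitative form, Zygmund's conjecture says that if $u$ is Lipschitz, then the supremum of $A_r|f|$ over small $r$ is of weak type $(2,2)$. Each single average is bounded on $L^2$, so the supremum over $N$ radii has norm $O(N^{1/2})$. The problem is to remove this growth.

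The planar case $d=1$ was recently settled by Long [Lo], after the $L^2$ bound for the corresponding Hilbert transform was proved in [OA]. Long also treats Lipschitz fields of hyperplanes. For lines in codimension $d\ge2$, the conjecture is to our knowledge open, even when $u$ depends on $x$ alone.

This paper does not settle the conjecture for $d\ge2$. We prove that the growth in $N$ is slower than every power for two classes of fields, in every dimension and codimension. In both classes the dependence on one variable is merely measurable, and no curvature is assumed.

The proof works equally well for averages over $m$-dimensional surfaces, so we work on $\mathbb R^m\times\mathbb R^d$. Vector fields are the case $m=1$. We write $B_r=\{t\in\mathbb R^m:|t|\le r\}$.

**Case A: analytic families with a measurable parameter.** Let $X\subset\mathbb R^m$ and $Y\subset\mathbb R^d$ be closed balls, and let $\Theta\subset\mathbb R^l$ be compact. Let $\Gamma(x,y,t,\theta)\in\mathbb R^d$ be real analytic in a neighbourhood of $X\times Y\times\{0\}\times\Theta$, with
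$$\Gamma(x,y,0,\theta)=y.$$
For an arbitrary Borel map $\theta:X\to\Theta$ and $(x,y)\in X\times Y$, put
$$A_rf(x,y)=\frac1{|B_r|}\int_{B_r}f\big(x+t,\;\Gamma(x,y,t,\theta(x))\big)\,dt. \tag{1.2}$$
This covers (1.1) whenever $u(x,y)=V(x,y,\theta(x))$ with $V$ analytic. In particular, $u$ may be any polynomial in $y$ whose coefficients are bounded measurable functions of $x$. An example in $\mathbb R^3$ is
$$v(x,y_1,y_2)=\big(1,\ \theta_1(x),\ \theta_2(x)y_1+\theta_3(x)\big).$$
Such averages do not commute with all translations in $y$, so a Fourier transform in $y$ does not diagonalize them.

**Case B: fields constant on Lipschitz surfaces.** Let $g:\mathbb R^m\times\mathbb R^d\to\mathbb R^m$. Assume that each $g(\cdot,y)$ is a bijection, and that
$$a_0^{-1}|a-a'|\le|g(a,y)-g(a',y)|\le a_0|a-a'|,\qquad |g(a,y)-g(a,y')|\le b_0|y-y'| \tag{1.3}$$
for some $a_0\ge1$ and $b_0>0$. The Lipschitz surfaces $\{(g(a,y),y):y\in\mathbb R^d\}$, $a\in\mathbb R^m$, then partition $\mathbb R^{m+d}$. Let $U(a):\mathbb R^m\to\mathbb R^d$ be linear and Borel in $a$, with
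$$\|U(a)\|\le c_0/b_0\qquad\text{for some }c_0<1. \tag{1.4}$$
At the point $(x,y)=(g(a,y),y)$, put
$$A_rf(x,y)=\frac1{|B_r|}\int_{B_r}f\big(x+t,\;y+U(a)t\big)\,dt. \tag{1.5}$$
For $m=d=1$ this class was introduced by Guo [G], who proved $L^2$ bounds for the Hilbert transform along it.

**Theorem 1.1 (Main Theorem).** *Let $r_1>r_2>\dots>0$ be any sequence of radii.*

*(A) In Case A there is $\rho>0$ such that, if $r_1\le\rho$, then for every $\varepsilon>0$*
$$\Big\|\sup_{k\ge1}k^{-\varepsilon}A_{r_k}|f|\Big\|_{L^2(X\times Y)}\le C_\varepsilon\|f\|_2. \tag{1.6}$$
*Neither $\rho$ nor $C_\varepsilon$ depends on the map $\theta$ or on the radii.*

*(B) In Case B, for every $\lambda>0$,*
$$\Big|\Big\{\sup_{k\ge1}\frac{A_{r_k}|f|}{\sqrt{\log(k+1)}}>\lambda\Big\}\Big|\le\frac{C}{\lambda^2}\|f\|_2^2. \tag{1.7}$$
*Here $C$ depends only on $m,d,a_0$ and $c_0$.*

Thus the supremum over any $N\ge2$ radii has $L^2$ norm $O(N^\varepsilon)$ in Case A, and weak $L^2$ norm $O(\sqrt{\log N})$ in Case B. This has the following consequences for differentiation.

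**Corollary 1.2.** *Let $f\in L^2(\mathbb R^{m+d})$.*

*(i) Almost everywhere, as $r\to0$, we have $A_rf=o\big((\log\frac1r)^\varepsilon\big)$ for every $\varepsilon>0$ in Case A, and $A_rf=o\big((\log\log\frac1r)^{1/2}\big)$ in Case B.*

*(ii) We have $A_rf\to f$ almost everywhere, provided that for some $\varepsilon>0$*
$$\int|\hat f(\xi)|^2\big(\log(3+|\xi|)\big)^{\varepsilon}\,d\xi<\infty\qquad\text{in Case A},$$
$$\int|\hat f(\xi)|^2\big(\log\log(3+|\xi|)\big)^{1+\varepsilon}\,d\xi<\infty\qquad\text{in Case B}.$$

With the trivial bound $N^{1/2}$, the same argument would give (ii) only for the weight $(\log(3+|\xi|))^{1+\varepsilon}$.

**Remark 1.3.** The Main Theorem does not follow just from the fact that the maps $z\mapsto z+tv(z)$ compress measure by a bounded factor. For $d\ge3$ and arbitrarily large $N$, there is a bounded Borel function $u$ with two properties. Every such map is a piecewise translation that is at most two-to-one. Yet the supremum of (1.1) over $N$ radii has weak $L^2$ norm at least $cN^{(d-2)/(2d-2)}$. The example is given at the end of Section 2.

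The idea of the proof is as follows. For each fixed value of the rough variable, the surfaces over which we average form a regular foliation. In the square of the adjoint operator, only two such foliations meet at a time. Their interaction is controlled by a maximal operator on $\mathbb R^d$ in which no rough dependence remains. If that operator is bounded on $L^q$, the total loss is $N^{q-1}$. Bounds for $q$ close to $1$ in the lower dimension therefore give almost uniform bounds at the exponent $2$.

Let us place the result among earlier ones. Bourgain [Bo] proved the $L^2$ maximal inequality for real analytic fields in the plane. Stein and Street [SS] proved it for all real analytic families of surfaces, which is Case A with $\theta$ constant. Their theorem is the only deep result that we use. Smooth families satisfying a curvature condition were treated by Christ, Nagel, Stein and Wainger [CNSW].

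For planar fields depending on one variable, Bateman [Ba] bounded the maximal operator of Lacey and Li [LL] over popular rectangles of fixed width, and Bateman and Thiele [BT] bounded the Hilbert transform for $p>3/2$. For Lipschitz fields of $m$-planes with $m\ge d$, uniform bounds under additional geometric hypotheses are obtained in [VD]. That range excludes lines in three or more dimensions. See [DP] for a survey.

Expanding the square of a linearized adjoint and ordering the terms by scale is classical. It goes back to Kolmogorov, Seliverstov and Plessner, and arguments of this kind are standard for directional maximal operators; see [Co] and [Ka].

**Outline of paper:** Section 2 derives Corollary 1.2 and constructs the example of Remark 1.3. Section 3 reduces the Main Theorem to two propositions. The first passes from pairs of foliations to the full operator and is proved in Section 4. The second estimates a pair of foliations and is proved in Section 5.

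**Notations:** $|S|$ is the Lebesgue measure of $S$, and $\mathbf 1_S$ is its indicator. We write $P\lesssim Q$ if $P\le CQ$ with $C$ independent of $f$, the radii and the measurable maps $\theta$, $U$. For $E\subset X\times Y$ we put $E(a)=\{y:(a,y)\in E\}$. All sets and functions are taken to be Borel.

## 2. Proof of Corollary 1.2

In Case B put $\rho=1$. Let $r_k=2^{1-k}\rho$. If $r_{k+1}<r\le r_k$, then $A_r|f|\le2^mA_{r_k}|f|$, so it is enough to use these radii.

Part (i) is trivial for bounded $f$. Bounded functions are dense in $L^2$, so (i) follows for all $f$ from (1.6) and (1.7).

For part (ii), let $Mf=\sup_{0<r\le\rho}A_r|f|$. Suppose first that $\hat h$ is supported in $\{|\xi|\le2^n\}$, with $n\ge1$. Then $h$ is its own convolution with a Schwartz approximate identity at scale $2^{-n}$. Hence
$$|h(z')|\lesssim M_{HL}h(z)\qquad\text{whenever }|z-z'|\lesssim2^{-n},$$
where $M_{HL}$ is the Hardy–Littlewood maximal operator. The surface defining $A_rh(z)$ lies within distance $O(r)$ of $z$, so $A_{r_k}|h|\lesssim M_{HL}h$ for $k>n$. Applying the Main Theorem to the first $n$ radii gives
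$$\|Mh\|_{2,\infty}\lesssim W(n)\|h\|_2, \tag{2.1}$$
where $W(n)=n^{\varepsilon/4}$ in Case A and $W(n)=\sqrt{\log(n+1)}$ in Case B.

For $i\ge0$, let $n_i=2^i$ in Case A and $n_i=2^{2^i}$ in Case B. Write $f=\sum_if_i$, where $\hat f_0$ is the restriction of $\hat f$ to $|\xi|\le2^{n_0}$, and $\hat f_i$ is its restriction to $2^{n_{i-1}}<|\xi|\le2^{n_i}$ for $i\ge1$. The hypothesis gives
$$\|f_i\|_2\le C_f2^{-i\varepsilon/2}\ \text{ in Case A},\qquad \|f_i\|_2\le C_f2^{-i(1+\varepsilon)/2}\ \text{ in Case B}.$$
In both cases $\sum_iW(n_i)\|f_i\|_2<\infty$.

The partial sums $\sum_{i\le I}f_i$ are continuous. Therefore, almost everywhere,
$$\limsup_{r\to0}|A_rf-f|\le\sum_{i>I}\big(Mf_i+|f_i|\big).$$
The space $L^{2,\infty}$ is normable, so by (2.1) the right side tends to zero in $L^{2,\infty}$ as $I\to\infty$. This proves (ii). $\square$

We now construct the example of Remark 1.3. It is the usual bush of tubes, with a different speed on each tube.

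For small $\delta$, choose $N\sim\delta^{1-d}$ unit vectors $e_k\in\mathbb R^d$ with $|e_k\pm e_j|\ge10\delta$ for $j\ne k$. Let $C_k$ be the $\delta$-neighbourhood of the line $\mathbb Re_k$. These cylinders are disjoint outside the ball $\{|y|<1/2\}$. Put
$$T_k=\{y\in C_k:1\le y\cdot e_k\le2\}.$$
Define $u(x,y)=-8^ke_k$ for $y\in T_k$, and $u=0$ elsewhere.

The map $y\mapsto y+tu$ translates $T_k$ inside $C_k$. The translate meets $\{|y|<1/2\}$ only if $1/2\le8^kt\le5/2$, which holds for at most one $k$. Thus the translates are disjoint at every time $t$, and the map is at most two-to-one.

Let $f$ be the indicator of $\{|x|\le2,\ |y|\le2\delta\}$, and let $r_k=4\cdot8^{-k}$. If $|x|\le1$ and $y\in T_k$, the segment in (1.1) spends time at least $2\delta8^{-k}$ in the support of $f$. Hence $A_{r_k}f(x,y)\ge\delta/4$. Since $|\bigcup_kT_k|\sim1$ and $\|f\|_2\sim\delta^{d/2}$, the weak $L^2$ norm is at least
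$$c\,\delta^{1-d/2}\sim N^{(d-2)/(2d-2)}.$$
Finally, a dilation in $y$ makes $|u|\le1$ without changing either property.

## 3. Strategy of the proof of the Main Theorem

Both cases fit into one framework.

**Definition 3.1 (family of foliations).** Let $X\subset\mathbb R^m$ and $Y\subset\mathbb R^d$ be Borel sets. Let $K\ge1$ and $0<\rho\le\infty$, where $B_\infty=\mathbb R^m$. A *family of foliations* is a Borel map
$$X\times B_\rho\times Y\ni(a,t,y)\mapsto F_a(t,y)\in\mathbb R^{m+d}$$
with the following two properties.

- **(F1)** Each $F_a$ is injective, and $K^{-1}|Z|\le|F_a(Z)|\le K|Z|$ for every $Z\subset B_\rho\times Y$.
- **(F2)** If $F_a(t,y)=F_b(t',y')$ and $|t|,|t'|\le r$, then $|a-b|\le Kr$.

The associated averages are
$$\mathcal A_rf(a,y)=\frac1{|B_r|}\int_{B_r}f(F_a(t,y))\,dt.$$
By (F1) and Fubini's theorem, changing $f$ on a null set changes these averages only on a null set of $(a,y)$, and this set does not depend on $r$. Injective Borel images of Borel sets are Borel, which justifies the uses of Fubini's theorem below.

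For $S\subset Y$, let $S^a=F_a(B_\rho\times S)$. This is the union of the leaves of the $a$-th foliation with labels in $S$. For $a,b\in X$, define
$$M_{a,b}S(y)=\sup_{0<r\le\rho}\mathcal A_r\mathbf 1_{S^a}(b,y),\qquad y\in Y, \tag{3.1}$$
where $r$ is finite. So $M_{a,b}S$ is the maximal density of $S^a$ along the leaves of the $b$-th foliation. It takes values in $[0,1]$.

**Proposition 3.2.** *Let $(F_a)$ be a family of foliations, and let $1\le\Lambda_1\le\Lambda_2\le\cdots$. Suppose that*
$$\int_GM_{a,b}S(y)\,dy\le j^{-2}|G|+\Lambda_j|S| \tag{3.2}$$
*for all $a,b\in X$, all $G,S\subset Y$ and all $j\ge1$. Then for all radii $\rho\ge r_1>r_2>\dots>0$ and all $\lambda>0$,*
$$\Big|\Big\{(a,y)\in X\times Y:\ \sup_k\Lambda_k^{-1/2}\mathcal A_{r_k}|f|(a,y)>\lambda\Big\}\Big|\le\frac{6K^{m+3}}{\lambda^2}\|f\|_2^2. \tag{3.3}$$

In our two cases the foliations are
$$F_a(t,y)=\big(a+t,\ \Gamma(a,y,t,\theta(a))\big)\qquad\text{in Case A}, \tag{3.4}$$
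$$F_a(t,y)=\big(g(a,y)+t,\ y+U(a)t\big)\qquad\text{in Case B}. \tag{3.5}$$
In Case B we take $X=\mathbb R^m$, $Y=\mathbb R^d$ and $\rho=\infty$.

**Proposition 3.3.** *(A) For sufficiently small $\rho$, (3.4) is a family of foliations, and for every $1<q<\infty$*
$$\int_Y(M_{a,b}S)^q\,dy\le C_q|S|. \tag{3.6}$$
*The constants $\rho$, $K$ and $C_q$ do not depend on $a$, $b$ or the map $\theta$.*

*(B) Formula (3.5) defines a family of foliations, and for every $s>0$*
$$|\{M_{a,b}S>s\}|\le C|S|/s. \tag{3.7}$$
*The constants $K$ and $C$ depend only on $m,d,a_0$ and $c_0$.*

We now deduce the Main Theorem from these propositions.

In Case B, (3.7) gives
$$\int_GM_{a,b}S\le\int_0^1\min\big(|G|,\,C|S|/s\big)\,ds\le j^{-2}|G|+2C|S|\log j.$$
So (3.2) holds with $\Lambda_j=C'\log(j+1)$. We have $A_rf(g(a,y),y)=\mathcal A_rf(a,y)$. By (1.3), the bijection $(a,y)\mapsto(g(a,y),y)$ distorts measure by a factor of at most $a_0^m$. Thus (1.7) follows from (3.3).

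In Case A we have $A_r=\mathcal A_r$. Fix $0<\sigma<1$ and put $q=1+\sigma$. For all $s\ge0$,
$$s\le j^{-2}+j^{2\sigma}s^{1+\sigma}.$$
Hence (3.6) gives (3.2) with $\Lambda_j=C_\sigma j^{2\sigma}$. By (3.3), the operator
$$M_Nf=\max_{k\le N}A_{r_k}|f|$$
is of weak type $(2,2)$ with norm $O(N^\sigma)$.

It remains to pass to the strong type. By (F1), and since the first component of $F_a(t,y)$ is $a+t$,
$$\int_{X\times Y}A_r|f|\le\frac K{|B_r|}\int_X\int_{|x-a|\le r}\int_{\mathbb R^d}|f(x,y)|\,dy\,dx\,da\le K\|f\|_1.$$
So $M_N$ has norm at most $KN$ on $L^1$. Choose $p\in(1,2)$ with $2/p-1=\sigma$. Marcinkiewicz interpolation shows that $M_N$ has norm $O(N^{2\sigma})$ on $L^p$. A second interpolation, with the trivial $L^\infty$ bound, gives
$$\|M_Nf\|_2\lesssim N^{2\sigma}\|f\|_2.$$
Finally,
$$\sup_kk^{-\varepsilon}A_{r_k}|f|\le\sum_{i\ge0}2^{-i\varepsilon}M_{2^{i+1}}f.$$
Choosing $\sigma<\varepsilon/2$ proves (1.6).

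## 4. Pairs of foliations and proof of Proposition 3.2

We may assume $f\ge0$. By monotone convergence, it suffices to consider finitely many radii $r_1,\dots,r_N$ and to bound the measure of an arbitrary bounded subset $E$ of the level set in (3.3).

Put $w_k=\Lambda_k^{-1/2}$, so that $1\ge w_1\ge w_2\ge\cdots$. Split $E$ into disjoint sets $E_1,\dots,E_N$ such that
$$w_k\mathcal A_{r_k}f>\lambda\quad\text{on }E_k.$$
For $z\in\mathbb R^{m+d}$, define
$$\nu_k(z)=\frac1{|B_{r_k}|}\int_X\mathbf 1_{F_a(B_{r_k}\times E_k(a))}(z)\,da,\qquad\nu=\sum_kw_k\nu_k.$$
By (F1), for every $h\ge0$,
$$K^{-1}\int_{E_k}\mathcal A_{r_k}h\le\int h\,\nu_k\le K\int_{E_k}\mathcal A_{r_k}h. \tag{4.1}$$
The first inequality, applied with $h=f$, gives
$$\lambda|E|\le\sum_kw_k\int_{E_k}\mathcal A_{r_k}f\le K\|f\|_2\|\nu\|_2.$$
Thus (3.3) follows once we prove
$$\|\nu\|_2^2\le6K^{m+1}|E|. \tag{4.2}$$

Expand the square. Using $w_k\le w_j$ for $k\ge j$, and the second inequality in (4.1) with $h=\nu_j$, we obtain
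$$\|\nu\|_2^2\le2\sum_{j\le k}w_jw_k\int\nu_j\nu_k\le2K\sum_jw_j^2\sum_{k\ge j}\int_{E_k}\mathcal A_{r_k}\nu_j. \tag{4.3}$$

Fix $j\le k$ and $(b,y)\in X\times Y$. Suppose that $|t|\le r_k$ and
$$F_b(t,y)\in F_a\big(B_{r_j}\times E_j(a)\big).$$
Since $r_k\le r_j$, property (F2) gives $|a-b|\le Kr_j$. The point $F_b(t,y)$ also lies in $(E_j(a))^a$. Interchanging the integrals in $t$ and $a$, we therefore get
$$\mathcal A_{r_k}\nu_j(b,y)\le\frac1{|B_{r_j}|}\int_{a\in X,\ |a-b|\le Kr_j}M_{a,b}\big(E_j(a)\big)(y)\,da. \tag{4.4}$$

The right side of (4.4) does not depend on $k$, and the sets $E_k$ are disjoint. So the sum over all shorter scales becomes a single integral over $E$. By (3.2), with $G=E(b)$ and $S=E_j(a)$,
$$
\begin{aligned}
\sum_{k\ge j}\int_{E_k}\mathcal A_{r_k}\nu_j
&\le\frac1{|B_{r_j}|}\iint_{|a-b|\le Kr_j}\int_{E(b)}M_{a,b}\big(E_j(a)\big)(y)\,dy\,da\,db\\
&\le\frac1{|B_{r_j}|}\iint_{|a-b|\le Kr_j}\Big(j^{-2}|E(b)|+\Lambda_j|E_j(a)|\Big)\,da\,db\\
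&\le K^m\big(j^{-2}|E|+\Lambda_j|E_j|\big).
\end{aligned}
$$
Insert this into (4.3). Since $w_j^2\le1$ and $w_j^2\Lambda_j=1$,
$$\|\nu\|_2^2\le2K^{m+1}\sum_j\big(j^{-2}|E|+|E_j|\big)\le6K^{m+1}|E|.$$
This is (4.2). $\square$

## 5. Proof of Proposition 3.3

### 5.1. The analytic case

We use the one-parameter case of the maximal theorem of Stein and Street.

**Theorem 5.1 ([SS]).** *Let $\gamma(z,t)\in\mathbb R^D$ be real analytic near $(z_0,0)\in\mathbb R^D\times\mathbb R^m$, with $\gamma(z,0)=z$. Then there are a neighbourhood $\Omega$ of $z_0$ and $\rho_1>0$ such that*
$$h\mapsto\sup_{0<r\le\rho_1}\frac1{|B_r|}\int_{B_r}|h(\gamma(z,t))|\,dt$$
*is bounded from $L^q(\mathbb R^D)$ to $L^q(\Omega)$ for $1<q\le\infty$.*

This theorem requires no curvature. We may therefore treat parameters as additional coordinates that do not move, which gives a uniform version.

**Lemma 5.2.** *Let $W_0\subset\mathbb R^L$ be compact. Let $\Psi(y,t,w)\in\mathbb R^d$ be real analytic near $Y\times\{0\}\times W_0$, with $\Psi(y,0,w)=y$. Then there are an open set $W\supset W_0$ and $\rho_1>0$ such that, for $1<q<\infty$, every $w\in W$ and every $Z\subset\mathbb R^d$,*
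$$\int_Y\Big(\sup_{0<r\le\rho_1}\frac1{|B_r|}\int_{B_r}\mathbf 1_Z\big(\Psi(y,t,w)\big)\,dt\Big)^q\,dy\le C_q|Z|. \tag{5.1}$$

**Proof of Lemma 5.2:** apply Theorem 5.1 to
$$\gamma\big((y,w),t\big)=\big(\Psi(y,t,w),\,w\big)$$
at each point of $Y\times W_0$. By compactness, there are an open set $W\supset W_0$ and $\rho_1>0$ such that the maximal operator of $\gamma$ is bounded from $L^q(\mathbb R^{d+L})$ to $L^q(Y\times W)$.

Let $h\ge0$ be continuous and compactly supported on $\mathbb R^d$. The function
$$J(w)=\int_Y\Big(\sup_{0<r\le\rho_1}\frac1{|B_r|}\int_{B_r}h\big(\Psi(y,t,w)\big)\,dt\Big)^q\,dy$$
is continuous on $W$. Testing the bound just obtained on $h(y)\mathbf 1_Q(w)$, for a ball $Q\subset W$, gives
$$\int_QJ(w)\,dw\le C_q|Q|\,\|h\|_q^q.$$
Shrinking $Q$ to a point shows that $J(w)\le C_q\|h\|_q^q$ for every $w\in W$.

Monotone convergence now gives (5.1) for open $Z$. Outer regularity gives it for all Borel $Z$. $\square$

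We turn to part (A) of the proposition. Since $\partial_y\Gamma$ is the identity at $t=0$, we can choose $\rho$ so that
$$\|\partial_y\Gamma-\mathrm{Id}\|\le\tfrac12\quad\text{on }X\times Y\times B_{2\rho}\times\Theta. \tag{5.2}$$
The ball $Y$ is convex. Hence, for these parameters, $y\mapsto\Gamma(a,y,t,\alpha)$ is injective on $Y$, with Jacobian between $2^{-d}$ and $2^d$. This proves (F1). If $F_a(t,y)=F_b(t',y')$, then $a+t=b+t'$, which proves (F2). We may take $K=2^d$.

By the analytic inverse function theorem, there is an analytic map $\Gamma^{-1}(a,z,t,\alpha)$, defined near $X\times Y\times\{0\}\times\Theta$, which inverts $\Gamma$ in its second variable. For $w=(a,b,\alpha,\beta)$, define
$$\Psi(y,t,w)=\Gamma\Big(a,\ \Gamma^{-1}\big(a,\,\Gamma(b,y,t,\beta),\,b-a+t,\,\alpha\big),\ b-a,\ \alpha\Big). \tag{5.3}$$
Geometrically, we start at $(b,y)$, follow the $b$-th foliation for time $t$, and return to the slice $\{x=b\}$ along the $a$-th foliation.

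The map $\Psi$ is analytic near $Y\times\{0\}\times W_0$, where
$$W_0=\{(a,a,\alpha,\beta):a\in X,\ \alpha,\beta\in\Theta\},$$
and it satisfies $\Psi(y,0,w)=y$. Let $W$ and $\rho_1$ be given by Lemma 5.2. Decrease $\rho$ so that the following hold:

- $\rho\le\rho_1$;
- $\Gamma^{-1}(a,\Gamma(a,y,t,\alpha),t,\alpha)=y$ on $X\times Y\times B_\rho\times\Theta$;
- $(a,b,\alpha,\beta)\in W$ whenever $a,b\in X$, $|a-b|\le2\rho$ and $\alpha,\beta\in\Theta$.

None of these choices involves the map $\theta$.

Now fix $a,b\in X$ and $S\subset Y$. If $|a-b|>2\rho$, the images of $F_a$ and $F_b$ are disjoint, so $M_{a,b}S=0$. Otherwise, put
$$w=\big(a,b,\theta(a),\theta(b)\big),\qquad Z=\{\Gamma(a,y',b-a,\theta(a)):y'\in S\}.$$
By (5.2), $|Z|\le2^d|S|$.

Suppose that $F_b(t,y)\in S^a$, say $F_b(t,y)=F_a(t',y')$ with $y'\in S$ and $|t'|\le\rho$. Then $t'=b-a+t$, and the value of $\Gamma^{-1}$ in (5.3) is $y'$. Hence $\Psi(y,t,w)\in Z$. We have shown that
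$$\mathbf 1_{S^a}\big(F_b(t,y)\big)\le\mathbf 1_Z\big(\Psi(y,t,w)\big).$$
Estimate (3.6) now follows from (5.1). $\square$

### 5.2. The Lipschitz case

For a linear map $V:\mathbb R^m\to\mathbb R^d$, let
$$M_Vh(z)=\sup_{r>0}\frac1{|B_r|}\int_{B_r}|h(z+Vt)|\,dt.$$
Wiener's maximal ergodic theorem [W], applied to the measure preserving action $z\mapsto z+Vt$ of $\mathbb R^m$, gives
$$|\{M_Vh>s\}|\le C_m\|h\|_1/s \tag{5.4}$$
with a constant independent of $V$.

For $a,b\in\mathbb R^m$, put
$$L_a(x,y)=y-U(a)x,\qquad\varphi_{a,b}(y)=y-U(a)g(b,y).$$
By (1.3) and (1.4), $\varphi_{a,b}$ differs from the identity by a map with Lipschitz constant at most $c_0<1$. It is therefore a bi-Lipschitz bijection of $\mathbb R^d$, and
$$(1-c_0)^d|S|\le|\varphi_{a,b}(S)|\le(1+c_0)^d|S|. \tag{5.5}$$
A direct computation gives
$$L_a\big(F_b(t,y)\big)=\varphi_{a,b}(y)+\big(U(b)-U(a)\big)t. \tag{5.6}$$

The map $F_a$ is the composition, in this order, of the three bijections
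$$(t,y)\mapsto(t+g(a,y),\,y),\qquad(x,y)\mapsto(x,\,\varphi_{a,a}(y)),\qquad(x,z)\mapsto(x,\,z+U(a)x).$$
The first and third preserve measure, so (F1) follows from (5.5).

For (F2), suppose that $F_a(t,y)=F_b(t',y')$ with $|t|,|t'|\le r$. Comparing the two components gives
$$|g(a,y)-g(b,y')|\le2r,\qquad|y-y'|\le2rc_0/b_0.$$
By (1.3), $|g(a,y)-g(b,y)|\le4r$, and hence $|a-b|\le4a_0r$.

Finally, $F_a$ is onto, so (5.6) with $b=a$ shows that $S^a=L_a^{-1}(\varphi_{a,a}(S))$. Using (5.6) again,
$$M_{a,b}S(y)=\big(M_{U(b)-U(a)}\mathbf 1_{\varphi_{a,a}(S)}\big)\big(\varphi_{a,b}(y)\big).$$
Estimate (3.7) follows from (5.4) and (5.5). This completes the proof of Proposition 3.3, and with it the proof of the Main Theorem. $\square$

## References

[Ba] M. Bateman, *Maximal averages along a planar vector field depending on one variable*, Trans. Amer. Math. Soc. 365 (2013).

[BT] M. Bateman and C. Thiele, *$L^p$ estimates for the Hilbert transforms along a one-variable vector field*, Anal. PDE 6 (2013).

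[Bo] J. Bourgain, *A remark on the maximal function associated to an analytic vector field*, in: Analysis at Urbana, Vol. I, Cambridge Univ. Press, 1989.

[CNSW] M. Christ, A. Nagel, E. M. Stein and S. Wainger, *Singular and maximal Radon transforms: analysis and geometry*, Ann. of Math. 150 (1999).

[Co] A. Córdoba, *The Kakeya maximal function and the spherical summation multipliers*, Amer. J. Math. 99 (1977).

[DP] F. Di Plinio and I. Parissis, *Maximal directional singular integrals*, arXiv:2610.02483.

[G] S. Guo, *Hilbert transform along measurable vector fields constant on Lipschitz curves: $L^2$ boundedness*, Anal. PDE 8 (2015).

[Ka] N. H. Katz, *Maximal operators over arbitrary sets of directions*, Duke Math. J. 97 (1999).

[LL] M. Lacey and X. Li, *On a conjecture of E. M. Stein on the Hilbert transform on vector fields*, Mem. Amer. Math. Soc. 205 (2010).

[Lo] Z. Long, *Zygmund's differentiation conjecture and directional Hilbert transforms*, arXiv:2612.22769.

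[OA] OpenAI, *A uniform Hilbert transform estimate for Lipschitz directions*, preprint, September 2026, github.com/openai/math.

[SS] E. M. Stein and B. Street, *Multi-parameter singular Radon transforms III: real analytic surfaces*, Adv. Math. 229 (2012).

[VD] *Maximal averages over variable plane disks and quantitative rectifiability*, arXiv:2612.44389.

[W] N. Wiener, *The ergodic theorem*, Duke Math. J. 5 (1939).
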